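\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Cp}{C_{\alpha,p}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Capacity and Dirichlet regularity of o-minimal sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Riesz capacity of a compact set definable in an o-minimal structure, in $\R^n$ or in a Carnot group, is comparable to the Lebesgue integral of an explicit function. We deduce that, in every dimension, the regular boundary points of a domain definable in $\R_{\exp}$, in $\R_{{\rm an},\exp}$ or in the Pfaffian closure of $\R_{\rm an}$ form a set definable in the same structure. For the Laplacian this was known up to dimension four. The result also holds for $p$-Laplacians and for their subelliptic analogues.
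\end{abstract}

\maketitle

{\let\thefootnote\relax
\footnotetext{{\it 2020 Mathematics Subject Classification.} 31B15, 31C45, 03C64, 35H20.}
\footnotetext{{\it Keywords}: o-minimal structures, capacity, boundary regularity, Wiener criterion.}}

\section{Introduction}

Let us fix an o-minimal structure $\cS$ on the real field. Unless another structure is named, \emph{definable} means definable in $\cS$ with real parameters. A \emph{definable family} is the family of fibres of a definable set. We use cell decomposition, definable choice and dimension theory as presented in \cite{D,DM}. We are concerned with the following question.
\begin{equation}\label{Q}
\parbox{0.82\textwidth}{\emph{If $\Omega\subset\R^n$ is bounded, open and definable, is the set of its regular boundary points for the Dirichlet problem definable?}}
\end{equation}
Kaiser gave a positive answer when $\cS$ is polynomially bounded \cite{K1,K3}, and for every $\cS$ when $n\le4$ \cite{K2}. By Miller's dichotomy \cite{M}, what remains is the case in which $n\ge5$ and $\cS$ defines the exponential function. To our knowledge this case has been open even for the real exponential field $\R_{\exp}$. Exponential structures are the natural setting for the question, since already Lebesgue's spine, of profile $e^{-1/x}$, is not definable in a polynomially bounded one. Wiener's criterion does not answer \eqref{Q} by itself, because neither capacity nor integration is a first-order operation.

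We work in a Carnot group $\G=(\R^n,\cdot)$ in exponential coordinates, with dilations $\delta_rx=(r^{w_1}x_1,\dots,r^{w_n}x_n)$ and homogeneous dimension $Q=\sum w_i$. Euclidean space is the case $w_i=1$, $Q=n$. We fix a left-invariant homogeneous distance $d$ which is semialgebraic; the one in \cite{HS} will do. Its open balls $B(x,r)$ have Lebesgue measure $cr^Q$. For $\alpha>0$ and $p>1$ with
$$\beta:=Q-\alpha p>0,$$
we put $I_\alpha f(x)=\int d(x,z)^{\alpha-Q}f(z)\,dz$ and
$$\Cp(E)=\inf\{\|f\|_p^p:\ f\ge0,\ I_\alpha f\ge1\text{ on }E\}.$$
This capacity is monotone and countably subadditive, and $\Cp(B(x,r))=cr^\beta$.

Let $X=(X_1,X_2,\dots)$ be a basis of the horizontal left-invariant vector fields and let $1<p<Q$. We call $y\in\partial\Omega$ \emph{$p$-regular} if it is a regular point for the equation $\sum X_i(|Xu|^{p-2}X_iu)=0$. Wiener's criterion states that this happens if and only if
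\begin{equation}\label{W}
\int_0^1\left(\frac{C_{1,p}\big(\overline{B(y,r)}\setminus\Omega\big)}{r^{Q-p}}\right)^{\frac1{p-1}}\frac{dr}{r}=+\infty .
\end{equation}
See \cite{Wi,Ma,KM} for $\R^n$ and \cite{NS,TW,Bj} for the subelliptic case. The criterion is usually stated with the variational capacity, which is comparable to $C_{1,p}$ on compact sets by the Sobolev estimates in \cite{F}.

Our first result (Theorem \ref{formula}) holds in every o-minimal structure. To each compact set $E$ in a definable family we attach, by a first-order formula, a collection $\cF(E)$ of balls $B(y,r)$ and an inner scale $\ell(y,r)\le r$. We prove that
\begin{equation}\label{intro}
\Cp(E)\asymp\int_\G\ \sup_{\substack{(y,r)\in\cF(E)\\ x\in B(y,r)}}\ \frac{1}{r^{\alpha p}\big(1+\log\frac r{\ell(y,r)}\big)^{p-1}}\ dx ,
\end{equation}
with constants that are uniform in the family. For example, for a tube of length $1$ and radius $\varepsilon$ in $\R^3$, with $\alpha=1$ and $p=2$, one has $r\asymp1$ and $\ell\asymp\varepsilon$. Thus \eqref{intro} turns Wiener's criterion into a test free of capacities, extending the classical integral test for spines to all definable sets. The earlier work on capacities of tame sets that we know of is due to Kaiser; see \cite{K4} besides the papers above.

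Our second result (Theorem \ref{main}) answers \eqref{Q} affirmatively in every dimension, in every Carnot group and for all $1<p<Q$, under the following assumption.
\begin{equation}\label{H}
\parbox{0.82\textwidth}{\emph{$\cS$ defines $\exp$, and $\cS$ is a reduct of the Pfaffian closure $\cP(\cS_0)$ of a polynomially bounded o-minimal structure $\cS_0$ with analytic cell decomposition.}}
\end{equation}
We refer to \cite{S} for the Pfaffian closure. Condition \eqref{H} holds for $\R_{\exp}$, $\R_{{\rm an},\exp}$, $\R_{\rm Pfaff}$ and $\cP(\R_{\rm an})$. It is a restriction: $\cP(\cS_0)$ is exponentially bounded \cite{LMS}, and a transexponential o-minimal structure has recently been announced \cite{T}. For exponential structures violating \eqref{H} we do not decide \eqref{Q}. We only reduce it to a question on Lebesgue integrals (Remark \ref{rest}).

Several ingredients go back to earlier work. Lemma \ref{sheets} is a version for Carnot groups of the entropy bounds of Vitushkin, Ivanov and Yomdin (see \cite{YC}). Lemma \ref{wolff} is Wolff's inequality \cite{HW}, and Proposition \ref{add} is in the spirit of Aikawa's quasiadditivity \cite{A}. To pass from \eqref{intro} to definability we count growth classes, as Rosenlicht \cite{R} and Lion, Miller and Speissegger \cite{LMS} do for germs at infinity. For other results on integrals of definable functions, see \cite{CLR,K5,MS}.

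In Section \ref{s2} we estimate covering numbers of definable sets. In Section \ref{s3} we construct $\cF(E)$ and prove \eqref{intro}. Section \ref{s4}, the only one that uses \eqref{H}, treats parametric integrals and completes the proof of the main theorem. The letters $c,C$ denote positive constants. They may depend on $\G$, $\alpha$, $p$ and the definable family at hand, but not on the member of the family.

\section{Thickness and covering numbers}\label{s2}

A set is \emph{$r$-separated} if its points have mutual distances greater than $r$. For a bounded set $Z$, let $\cN(Z,r)$ be the largest cardinality of an $r$-separated subset. Then $Z$ is covered by $\cN(Z,r)$ closed balls of radius $r$ centred in $Z$. Multiplying $r$ by a constant changes $\cN(Z,r)$ by at most a constant factor.

In the next lemma it is important that $c_0$ does not depend on the family.

\begin{lemma}\label{sheets}
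There is $c_0=c_0(\G)\in(0,1)$ with the following property. For every definable family of bounded sets there is $M$ such that, for each member $Z$ and each $r>0$, there are Borel measures $\nu_0,\dots,\nu_Q$ on $\overline Z$ satisfying:
\begin{itemize}
\item[(a)] $\nu_k(B(x,s))\le Ms^k$ for all $x\in\G$, $s>0$ and all $k$;
\item[(b)] for each $x\in Z$ there is $k$ such that $\nu_k(B(x,r))\ge c_0r^k$ and $\cN(Z\cap B(x,r),s)\ge c_0(r/s)^k$ for $0<s\le r$.
\end{itemize}
\end{lemma}

\begin{proof}
Enlarging the family by dilations, we may assume $r=1$. Let $\omega_i$ be the left-invariant $1$-form equal to $dx_i$ at the origin, so that $\delta_s^*\omega_i=s^{w_i}\omega_i$. For $I\subset\{1,\dots,n\}$ put $\omega_I=\bigwedge_{i\in I}\omega_i$ and $w(I)=\sum_{i\in I}w_i$, and let $\pi_I$ be the coordinate projection. A \emph{sheet of type $I$} is a $C^1$ submanifold of dimension $\#I$ on whose tangent spaces $|\omega_J|\le|\omega_I|$ whenever $\#J=\#I$. A point is a sheet of type $\emptyset$.

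We construct closed sets $\overline Z=Z^n\supset\dots\supset Z^0\supset Z^{-1}=\emptyset$ with $\dim Z^j\le j$. Decompose $Z^j$ into $C^1$ cells. Split each $j$-dimensional cell according to the first $I$ which maximizes $|\omega_I|$, and take the relative interiors of the pieces. These are $j$-dimensional sheets. Let $Z^{j-1}$ be the closure of the part of $Z^j$ which they do not cover, together with their frontiers. The construction is uniform in the parameters, so the sheets are bounded in number and range over a definable family.

Let $\nu_k$ be the sum of the measures $|\omega_I|$ on the sheets with $w(I)=k$; a point carries a unit mass. For a sheet $Y$ of type $I$,
$$\int_{Y\cap B(x,s)}|\omega_I|=s^{w(I)}\int_{\delta_{1/s}(x^{-1}Y)\cap B(0,1)}|\omega_I| .$$
The domains on the right range over a definable family of sets of dimension at most $\#I$ in a fixed ball. Their Euclidean $\#I$-volumes are uniformly bounded by the Cauchy--Crofton formula. This proves (a).

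Given $x\in Z$, let $j\ge0$ be the least index with $d(x,Z^j)\le2^{-j-2}$, and pick a nearest point $y\in Z^j$. Then $d(y,Z^{j-1})>2^{-n-2}$. Hence $y$ lies on a $j$-dimensional sheet $Y$, of some type $I$, which is relatively closed in $B(y,2^{-n-2})$. If $j=0$, then (b) holds with $k=0$.

If $j\ge1$, translate $y$ to the origin. By Cramer's rule, $|\omega_l(v)|\le\sum_{i\in I}|\omega_i(v)|$ for all $l$ and all vectors $v$ tangent to $Y$. So $|v|\le L|\pi_Iv|$ in a Euclidean ball $V\subset B(0,2^{-n-2})$ centred at $0$, where $L$ and $V$ depend only on $\G$. Since $Y\cap V$ is closed in $V$, short radial segments can be lifted through $\pi_I$. Therefore $Y\cap V$ contains the image $\Gamma$ of an $L$-Lipschitz $C^1$ section of $\pi_I$ over $\{|\xi|<\eta\}$, with $0\in\Gamma$, for any sufficiently small $\eta=\eta(\G)$. On $\Gamma$ we have $|dx_I|\le C(\G)|\omega_I|$, and $\Gamma\subset B(x,1)$. This gives the first inequality in (b) with $k=w(I)$.

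For $a\in\Gamma$, the differential of $z\mapsto a^{-1}z$ differs from the identity by $O(\eta)$ on $\{|z|\le L\eta\}$. Thus, if $\eta(\G)$ is small,
$$|\pi_I(a^{-1}z)-\pi_I(a^{-1}z')|\ge\tfrac12|\pi_Iz-\pi_Iz'|\qquad(z,z'\in\Gamma).$$
It follows that the measure of $\pi_I(\Gamma\cap\overline{B(a,s)})$ is at most $2^j$ times that of $\pi_I(\overline{B(0,s)})$, hence at most $C(\G)s^{k}$. So $\cN(\Gamma,s)\ge c(\G)s^{-k}$. A finite $s$-separated subset of $\Gamma\subset\overline Z\cap B(x,1)$ can be moved slightly into $Z\cap B(x,1)$, and (b) follows.
\end{proof}

\begin{definition}
Let $1\le k\le Q$ be an integer and $K\ge2$. We say that $Z$ is \emph{$(k,K)$-thick at $(x,r)$} if $\cN(Z\cap B(x,Kr),r)\ge K^{k-1/2}$.
\end{definition}

For fixed $k$ and $K$ this is a first-order condition. We put $K_0=24^{2Q}c_0^{-2}$.

\begin{lemma}\label{thick}
Let $Z$ range over a definable family of bounded sets.
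\begin{itemize}
\item[(i)] Let $K$ be large enough, depending on the family. If $Z$ is $(k,K)$-thick at $(x,r)$, there is a probability measure $\sigma$ on $\overline Z\cap B(x,2Kr)$ with $\sigma(B(z,s))\le C(s/r)^k$ for all $z$ and $s$.
\item[(ii)] Let $K\ge K_0$ and $Z'=\{x\in Z:\cN(Z\cap B(x,Kr/4),6r)<K^{k-1/2}\}$. Then
$$\cN(Z'\cap B(z,R),r)\le C(R/r)^{k-1}\qquad\text{for all $z$ and all }R\ge r.$$
\end{itemize}
Here $C$ may depend on $K$. Note that $Z'$ contains every $x\in Z$ such that $Z$ is not $(k,K)$-thick at $(x,r)$.
\end{lemma}

\begin{proof}
(i) Apply Lemma \ref{sheets} with radius $r/2$. The balls of this radius around the separated points are disjoint, so
$$c_0K^{k-1/2}\le\sum_{j=0}^Q(2/r)^j\nu_j(B(x,2Kr)).$$
The terms with $j<k$ add up to at most $kM(4K)^{k-1}$. For large $K$ this is less than half the left side. Hence $\nu_j(B(x,2Kr))\ge cr^j$ for some $j\ge k$. Let $\sigma$ be the normalized restriction of $\nu_j$ to this ball. The required bound follows from (a) if $s\le r$, and is trivial if $s>r$.

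(ii) Apply Lemma \ref{sheets} with radius $\rho=Kr/4$. For $x\in Z'$, the index $j$ given by (b) satisfies $c_0(K/24)^j<K^{k-1/2}$. Since $K\ge K_0$, this forces $j\le k-1$. The balls of radius $\rho$ around a $2\rho$-separated subset of $Z'\cap B(z,R)$ are disjoint. By (a) and (b), their number is at most $\sum_{j<k}Mc_0^{-1}(1+R/\rho)^j\le C(R/r)^{k-1}$.
\end{proof}

\section{Balanced balls and capacity}\label{s3}

Let $E$ range over a definable family of compact sets, and put
$$m=\lfloor\beta\rfloor+1,\qquad b=\lceil\beta\rceil .$$
Thus $m-1\le\beta<m$ and $b-1<\beta\le b$.

Fix $K_1\ge K_0$ for which Lemma \ref{thick}(i) holds for this family. For $z\in E$, call $(z,\rho)$ \emph{solid} if $E$ is $(m,K_1)$-thick at $(z,\rho)$. The sets
$$E[\rho_1,\rho_2]=\{z\in E:\ (z,\rho)\text{ is solid for some }\rho\in[\rho_1,\rho_2]\}$$
form another definable family. Fix $K_2\ge K_0$ for which Lemma \ref{thick}(i) holds for it. For $y\in E$ and $r>0$ put
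$$\ell(y,r)=\sup\{\rho\le r:\ (z,\rho)\text{ is solid for some }z\in E\cap B(y,r)\},$$
$$\theta(y,r)=\Big(1+\log\frac r{\ell(y,r)}\Big)^{1-p}.$$
Here $\sup\emptyset=0$, and $\theta=0$ when $\ell=0$.

\begin{definition}
Let $y\in E$ and $\ell=\ell(y,r)>0$. The pair $(y,r)$ is \emph{balanced} if $E[\ell/2,2r]$ is $(b,K_2)$-thick at $(y,r)$, and \emph{unbalanced} otherwise. Let $\cF(E)$ be the set of balanced pairs $(y,r)$ such that $(y,2r)$ is unbalanced, and put
$$\Phi_E(x)=\sup\{r^{-\alpha p}\theta(y,r):\ (y,r)\in\cF(E),\ x\in B(y,r)\}\in[0,\infty].$$
\end{definition}

Both $\ell$ and $\cF(E)$ are definable, uniformly in the family. So is $\Phi_E$ if $\cS$ defines $\exp$. In any case $\Phi_E$ is lower semicontinuous. No pair with $r\ge\operatorname{diam}E$ is balanced.

We first show that unbalanced pairs are rare. Let $U(s)$ be the set of $y\in E$ such that $(y,r)$ is unbalanced for some $r\in[s,2s]$.

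\begin{lemma}\label{rare}
For all $z$ and all $R\ge s$ we have $\cN(U(s)\cap B(z,R),s)\le C(R/s)^{b-1}$.
\end{lemma}

\begin{proof}
The sets $U(s)$ form a definable family. It depends on $K_2$, but the threshold $K_0$ in Lemma \ref{thick}(ii) is independent of the family. So it suffices to prove that
$$\cN(U(s)\cap B(x,K_2s/4),6s)<K_2^{b-1/2}\qquad\text{for every }x.$$
Suppose not. Then there are at least $K_2^{b-1/2}$ unbalanced pairs $(y_i,r_i)$ with $r_i\in[s,2s]$, whose centres are $6s$-separated and lie in $B(x,K_2s/4)$. Number them so that $\ell_1$ is the least of the numbers $\ell_i=\ell(y_i,r_i)$.

Choose solid pairs $(z_i,\rho_i)$ with $z_i\in B(y_i,r_i)$ and $\ell_i/2\le\rho_i\le r_i$. All the $z_i$ belong to $E[\ell_1/2,2r_1]$. Their mutual distances exceed $2s\ge r_1$, and $d(z_i,y_1)<2s+K_2s/2\le K_2r_1$. Hence $(y_1,r_1)$ is balanced, a contradiction.
\end{proof}

The next two lemmas give the local upper and lower estimates.

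\begin{lemma}\label{up}
For all $y\in E$ and $r>0$ we have $\Cp(E\cap B(y,r))\le Cr^\beta\theta(y,r)$.
\end{lemma}

\begin{proof}
Put $A=E\cap B(y,r)$ and $\ell=\ell(y,r)$. If $\ell\ge r/4$, compare $A$ with the ball. Assume $\ell<r/4$. For $\ell<s\le r$ no pair $(z,s)$ with $z\in A$ is solid, so Lemma \ref{thick}(ii) gives
\begin{equation}\label{cov}
\cN(A,s)\le C(r/s)^{m-1}\le C(r/s)^\beta .
\end{equation}
Thus $\{x:d(x,A)<s\}$ has measure at most $Cr^\beta s^{\alpha p}$. For $\ell<\lambda<r/2$, let $f(x)=\max(\lambda,d(x,A))^{-\alpha}$ if $d(x,A)<r$, and $f(x)=0$ otherwise. Summing over dyadic layers, $\|f\|_p^p\le Cr^\beta\log(r/\lambda)$. For $z\in A$,
$$I_\alpha f(z)\ge\int_{\lambda<d(x,z)<r}d(x,z)^{-Q}\,dx=c\log(r/\lambda).$$
So $\Cp(A)\le Cr^\beta\log^{1-p}(r/\lambda)$, and we let $\lambda\downarrow\ell$.
\end{proof}

\begin{lemma}\label{meas}
If $(y,r)$ is balanced and $\ell=\ell(y,r)$, there is a measure $\mu$ on $E\cap B(y,Cr)$, of mass $r^\beta$, such that
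$$\mu(B(x,s))\le Cs^\beta\min(1,s/\ell)^{m-\beta}\qquad\text{for all $x$ and $s$.}$$
\end{lemma}

\begin{proof}
Lemma \ref{thick}(i) gives a probability measure $\sigma$ on $\overline{E[\ell/2,2r]}\cap B(y,2K_2r)$ with
$$\sigma(B(x,s))\le C\min(1,s/r)^b\le C(s/r)^\beta.$$
By compactness we can split this set into finitely many nonempty Borel sets $P_i\subset B(z_i,\ell)$, where $(z_i,\rho_i)$ is solid and $\rho_i\in[\ell/2,2r]$. The same lemma gives probability measures $\sigma_i$ on $E\cap B(z_i,2K_1\rho_i)$ with $\sigma_i(B(x,s))\le C(s/\rho_i)^m$. Put $\mu=r^\beta\sum_i\sigma(P_i)\sigma_i$.

If $\sigma_i(B(x,s))>0$, then $P_i\subset B(x,s+(2K_1+2)\rho_i)$. Indices with $\rho_i\le s$ occur only if $s\ge\ell/2$, and they contribute at most $Cs^\beta$ to $\mu(B(x,s))$. Indices with $u<\rho_i\le2u$, where $u=2^js$ and $j\ge0$, occur only if $u\ge\ell/4$, and they contribute at most $Cu^\beta(s/u)^m$. Since $m>\beta$, the total is at most $Cs^m\max(s,\ell)^{\beta-m}$.
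\end{proof}

To add up these measures we use Wolff's inequality, whose short proof we include. Put $q=p/(p-1)$.

\begin{lemma}\label{wolff}
For every finite measure $\mu$,
$$\|I_\alpha\mu\|_q^q\le C\sum_{s\in2^{\mathbb Z}}s^{\beta-Q}\int_\G\Big(\frac{\mu(B(x,s))}{s^\beta}\Big)^qdx .$$
\end{lemma}

\begin{proof}
Put $a_j(x)=2^{j(\alpha-Q)}\mu(B(x,2^j))$. Then $I_\alpha\mu\le C\sum a_j$, and the sum on the right side of the lemma equals $\sum\int a_j^q$. We have
$$\Big(\sum_ja_j\Big)^q\le q\sum_ja_j\Big(\sum_{k\ge j}a_k\Big)^{q-1}\le C\sum_{j\le k}2^{(k-j)\alpha/2}a_ja_k^{q-1}.$$
For $j\le k$, two applications of Fubini's theorem give
$$\int a_ja_k^{q-1}dx\le C2^{j\alpha}\int a_{k+1}^{q-1}\,d\mu\le C2^{(j-k)\alpha}\int a_{k+2}^q\,dx .$$
It remains to sum over $j\le k$.
\end{proof}

\begin{proposition}\label{add}
Let $0\le\gamma<\beta$, $\varepsilon>0$ and $A\ge1$. Consider finitely many balls $B(y_i,r_i)$ such that, for all $x$, all $s\in2^{\mathbb Z}$ and all $R\ge s$,
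\begin{equation}\label{lean}
\#\{i:\ s\le r_i<2s,\ y_i\in B(x,R)\}\le A(R/s)^\gamma .
\end{equation}
Let $0<\ell_i\le r_i$, and let $\mu_i$ be measures on $E\cap B(y_i,Ar_i)$, of mass $r_i^\beta$, with $\mu_i(B(x,s))\le As^\beta\min(1,s/\ell_i)^\varepsilon$ for all $x$ and $s$. Put $\theta_i=(1+\log(r_i/\ell_i))^{1-p}$. Then
$$\Sigma:=\sum_i\theta_ir_i^\beta\le C\,\Cp(E),$$
where $C$ depends only on $\G,\alpha,p,\gamma,\varepsilon$ and $A$.
\end{proposition}

\begin{proof}
Let $\mu=\sum\theta_i\mu_i$. If $I_\alpha f\ge1$ on $E$, then $\Sigma=\mu(E)\le\|f\|_p\|I_\alpha\mu\|_q$. So it is enough to prove $\|I_\alpha\mu\|_q^q\le C\Sigma$. Put $\kappa=(\beta-\gamma)/2$. By \eqref{lean}, for all $x$ and $R$,
\begin{equation}\label{pack}
\sum\big\{(r_i/R)^{\beta-\kappa}:\ r_i\le R,\ y_i\in B(x,(2A+2)R)\big\}\le C .
\end{equation}
We apply Lemma \ref{wolff}, writing $s^{-\beta}\mu(B(x,s))=\sum_iD_i$ with $D_i=\theta_is^{-\beta}\mu_i(B(x,s))$. We treat the indices with $r_i\le s$ and with $r_i>s$ separately.

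If $r_i\le s$, then $D_i\le\theta_i(r_i/s)^\beta$, and $D_i=0$ unless $x\in B(y_i,(A+1)s)$. H\"older's inequality and \eqref{pack} give
$$\Big(\sum_{r_i\le s}D_i\Big)^q\le C\sum_{r_i\le s}\theta_i^q(r_i/s)^{\beta+\kappa(q-1)}\chi_{B(y_i,(A+1)s)}(x).$$
Multiply by $s^{\beta-Q}$, integrate in $x$ and sum over $s$. The result is at most $C\sum\theta_i^qr_i^\beta\le C\Sigma$.

If $r_i>s$ and $D_i\ne0$, then $i$ belongs to
$$J=\{j:\ r_j>s,\ d(x,y_j)<(A+1)r_j\}.$$
Let $\tau=\min_{j\in J}r_j$. By \eqref{lean}, $J$ contains boundedly many indices from each dyadic range of radii. H\"older's inequality therefore gives
$$\Big(\sum_{r_i>s}D_i\Big)^q\le C\sum_{i\in J}D_i^q\,(r_i/\tau)^\kappa .$$
For $i\in J$ and $z\in B(x,s)$ we have
$$(r_i/\tau)^\kappa\le H_i(z):=\sum_{j:\,r_j\le r_i}(r_i/r_j)^\kappa\chi_{B(y_j,(A+2)r_j)}(z),$$
as one sees from the term with $j\in J$ and $r_j=\tau$. Only indices $j$ with $y_j\in B(y_i,(2A+2)r_i)$ contribute to $\int H_i\,d\mu_i$, and each contributes at most $C(r_i/r_j)^\kappa r_j^\beta$. So $\int H_i\,d\mu_i\le Cr_i^\beta$ by \eqref{pack}. Moreover,
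$$D_i^q\,(r_i/\tau)^\kappa\le C\theta_i^q\min(1,s/\ell_i)^{\varepsilon(q-1)}s^{-\beta}\int_{B(x,s)}H_i\,d\mu_i .$$
Multiply by $s^{\beta-Q}$, integrate in $x$ and sum over $s<r_i$. The index $i$ contributes at most
$$C\theta_i^qr_i^\beta\sum_{s<r_i}\min(1,s/\ell_i)^{\varepsilon(q-1)}\le C\theta_i^qr_i^\beta\Big(1+\log\frac{r_i}{\ell_i}\Big)=C\theta_ir_i^\beta ,$$
because $(p-1)(q-1)=1$.
\end{proof}

We can now prove the formula announced in \eqref{intro}.

\begin{theorem}\label{formula}
Let $\cS$ be any o-minimal structure on the real field, and let $0<\alpha p<Q$. For every definable family of compact subsets of $\G$ there is $C$ such that all its members satisfy
$$C^{-1}\int_\G\Phi_E\,dx\le\Cp(E)\le C\int_\G\Phi_E\,dx .$$
\end{theorem}

\begin{proof}
We begin with the upper bound. Let $y\in E$ not be the centre of a pair in $\cF(E)$. Then either $\ell(y,r)=0$ for some $r$, or all the pairs $(y,2^j)$ are unbalanced. Indeed, otherwise the largest balanced pair $(y,2^j)$ would lie in $\cF(E)$.

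The points of the first kind are covered by countably many sets $E\cap B(y,r)$ with $\ell(y,r)=0$. These have capacity zero by Lemma \ref{up}. The points of the second kind lie in $U(s)$ for every $s\in2^{\mathbb Z}$. By Lemma \ref{rare}, their capacity is $O(s^{\beta-b+1})$ as $s\to0$, hence zero.

By the $5r$-covering lemma, the remaining points are covered by countably many balls $B(y_i,r_i)$, with $(y_i,r_i)\in\cF(E)$, such that the balls $B(y_i,r_i/5)$ are disjoint. Lemma \ref{up} now gives
$$\Cp(E)\le C\sum_ir_i^\beta\theta(y_i,r_i)\le C\sum_i\int_{B(y_i,r_i/5)}\Phi_E\le C\int_\G\Phi_E .$$

For the lower bound, fix $s\in2^{\mathbb Z}$ and consider the pairs in $\cF(E)$ with $s\le r<2s$. Their centres lie in $U(2s)$. Take a maximal $s$-separated set of these centres. For each of its points $a$, select one of these pairs with $d(y,a)\le s$, whose $\theta$ is at least half the supremum over all such pairs. Letting $s$ vary, we obtain countably many pairs $(y_i,r_i)$. With $\theta_i=\theta(y_i,r_i)$, they satisfy
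$$\Phi_E\le C\sum_i\theta_ir_i^{-\alpha p}\chi_{B(y_i,4r_i)},\qquad\text{so}\qquad\int_\G\Phi_E\le C\sum_i\theta_ir_i^\beta .$$
By Lemma \ref{rare}, they also satisfy \eqref{lean} with $\gamma=b-1$. Lemma \ref{meas} provides the measures $\mu_i$, with $\varepsilon=m-\beta$. We conclude by applying Proposition \ref{add} to finite subfamilies.
\end{proof}

The logarithm only matters when $\beta$ is an integer. Let $\mathcal H^\beta_\infty$ denote Hausdorff content.

\begin{corollary}
If $\beta$ is not an integer, then $\Cp(E)\asymp\mathcal H^\beta_\infty(E)$ uniformly on every definable family of compact sets.
\end{corollary}

\begin{proof}
Subadditivity gives $\Cp\le C\mathcal H_\infty^\beta$. Since now $b=m$, the measure $r^\beta\sigma$ in the proof of Lemma \ref{meas} satisfies the conclusion of that lemma with $r$ in place of $\ell$. So the lower bound in Theorem \ref{formula} holds with $\theta$ replaced by $1$ in the definition of $\Phi_E$. The covering used for the upper bound then satisfies $\sum r_i^\beta\le C\,\Cp(E)$. The two exceptional sets have zero content by \eqref{cov} and Lemma \ref{rare}, because $m-1<\beta$.
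\end{proof}

\section{Parametric integrals and regularity}\label{s4}

From now on we assume \eqref{H}. We use the following theorem of Lion and Speissegger \cite[Main Theorem and Corollary 1]{LS}. Every set definable in $\cP(\cS_0)$ is a finite union of coordinate projections of sets $A\cap W$ of the following kind: $A$ is $\cS_0$-definable, and $W$ is a $\cP(\cS_0)$-definable integral manifold of an $\cS_0$-definable $C^1$ distribution $\mathcal D$ on an $\cS_0$-definable $C^2$ manifold.

\begin{lemma}\label{jets}
Let $f(t,x)$ be a definable real function, with $x\in\R$. There is $k$ such that, for every $N$, some $\cS_0$-definable set $V_N\subset\R^{N+1}$ of dimension at most $k$ has the following property. For each $t$ and all but finitely many $x$,
$$(f,\partial_xf,\dots,\partial_x^Nf)(t,x)\in V_N .$$
\end{lemma}

\begin{proof}
Write the graph of $f$ as above. It suffices to treat one set $A\cap W\subset\R^k$, whose first coordinates are $(t,x,v)$. We may assume that $A$ lies in the manifold carrying $\mathcal D$. We construct $\cS_0$-definable functions $\phi_j$ on $A$ such that, for each $t$ and all but finitely many $x$, we have $\phi_j=\partial_x^jf(t,x)$ at every point of $A\cap W$ above $(t,x)$. Then $(\phi_0,\dots,\phi_N)(A)$ is the required set. We start with $\phi_0=v$.

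Given a $C^2$ cell $P\subset A$, call a vector \emph{admissible} if it is tangent to $P$, lies in $\mathcal D$, and has $dt=0$ and $dx=1$. By definable choice and descending induction on the dimension, $A$ splits into finitely many $\cS_0$-definable $C^2$ cells $P$ of two kinds. A cell of the first kind has no admissible vector. On a cell of the second kind, $\phi_j$ is $C^1$ and there is an $\cS_0$-definable $C^1$ field $\xi$ of admissible vectors. Put $\phi_{j+1}=0$ in the first case and $\phi_{j+1}=\xi\phi_j$ in the second.

Fix $t$. In the first case, $x$ takes finitely many values on the fibre of $P\cap W$ over $t$. Otherwise, by definable choice in $\cP(\cS_0)$, this fibre would contain a $C^1$ curve parametrized by $x$, whose velocity would be admissible. In the second case, $\xi$ extends locally to a $C^1$ section of $\mathcal D$, which is tangent to $W$. By uniqueness for ordinary differential equations, the trajectory of $\xi$ through a point of $P\cap W$ stays locally in $P\cap W$. Along it $t$ is constant and $x$ is the parameter. Differentiating the identity $\phi_j=\partial_x^jf$ along it completes the induction.
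\end{proof}

For an integer $a\ge2$, put
$$\Delta_a^k=\{z\in\R^k:\ z_k\ge a,\ z_j\ge z_{j+1}^a\text{ for }j<k\}.$$

\begin{lemma}\label{cusp}
If $V\subset\R^k$ is $\cS_0$-definable and $\dim V<k$, then $V\cap\Delta_a^k=\emptyset$ for all large $a$.
\end{lemma}

\begin{proof}
This is clear for $k=1$. Let $k>1$ and write $z=(z_1,z')$. By cell decomposition there is a closed $\cS_0$-definable set $V'\subset\R^{k-1}$, of dimension less than $k-1$, outside which
$$h(z')=\sup\{|z_1|:(z_1,z')\in V\}$$
is locally bounded. By induction, $V'$ misses some $\Delta_a^{k-1}$. Hence every point of $\Delta^{k-1}_{2a+1}$ has distance at least $1$ from $V'$ in the maximum norm.

The supremum of $h$ over $\{|z'|_\infty\le R,\ \operatorname{dist}(z',V')\ge1\}$ is a finite, nondecreasing, $\cS_0$-definable function of $R$. Since $\cS_0$ is polynomially bounded, it is at most $R^{a_1}$ for some $a_1$ and all $R\ge2$. So $z_1\le z_2^{a_1}$ on $V\cap\Delta^k_{2a+1}$. This excludes $z\in\Delta^k_{a'}$ when $a'>\max(a_1,2a+1)$.
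\end{proof}

\begin{proposition}\label{integ}
Let $f(t,x)\in[0,\infty]$ be definable, with $x\in\R^n$. There are a definable function $g(t)\in[0,\infty]$ and a constant $C$ such that
$$C^{-1}g(t)\le\int_{\R^n}f(t,x)\,dx\le Cg(t)\qquad\text{for all }t.$$
\end{proposition}

\begin{proof}
By Tonelli's theorem and induction we may assume $n=1$. Take $k$ from Lemma \ref{jets}, applied to $f$ with the value $\infty$ replaced by $0$, and put $N=k+2$. Writing primes for $x$-derivatives, define
$$u_0=\frac1f,\qquad u_{j+1}=\frac{u_j'}{fu_j},\qquad v_{-1}=x,\qquad v_j=\log|u_j| .$$
Then $v_{j-1}'=fu_j$.

By cell decomposition it suffices to integrate over the fibres of one cell, and we may assume that these are open intervals. The cases $f\equiv0$ and $f\equiv\infty$ are trivial. So we may also assume that $f$ is positive, finite and $C^{N+2}$ on the cell, and that each of $u_0,\dots,u_{N+1}$ has constant sign. If one of them vanishes identically, we stop the sequence there. Put
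$$g(t)=\sup\frac{|v_{j-1}(x_2)-v_{j-1}(x_1)|}{\max_{[x_1,x_2]}|u_j|}.$$
The supremum is over the intervals $[x_1,x_2]$ in the fibre and over the indices $0\le j\le N$ for which $u_j$ is defined and nonzero. The function $g$ is definable, and $g\le\int f\,dx$.

For the converse, fix $t$ and a compact interval in the fibre, and let $L$ be the integral of $f$ over it. We must show $g(t)\ge L/C$. If some $u_{j+1}$ with $j\le N$ vanishes identically, then $u_j$ is constant and $g(t)\ge L$. Otherwise, parametrize the interval by $\xi\in[0,1]$, where $d\xi=f\,dx/L$, and put $y_j=L|u_j|$. The functions $y_0,\dots,y_N$ are positive and monotone, and
\begin{equation}\label{tower}
\Big|\frac d{d\xi}\log y_j\Big|=y_{j+1}.
\end{equation}

The vector $z=(z_1,\dots,z_{k+1})$ with $z_j=y_j/y_{j+1}=|u_j/u_{j+1}|$ is a semialgebraic function of $f,f',\dots,f^{(N)}$. By Lemma \ref{jets}, for all but finitely many $\xi$ it lies in a fixed $\cS_0$-definable set of dimension at most $k$. By Lemma \ref{cusp}, this set misses some $\Delta_a^{k+1}$, where $a$ is independent of $t$. Put $\eta=1/(a+1)$, and fix $\Lambda\ge\max(a,4)$ with $N\eta^{-1}\Lambda^{-\eta}<1/2$.

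Suppose that $y_1,\dots,y_N\ge\Lambda$ throughout $[1/4,3/4]$. By \eqref{tower} and monotonicity,
$$\sum_{j=1}^{N-1}\int_{1/4}^{3/4}y_{j+1}y_j^{-\eta}\,d\xi=\eta^{-1}\sum_{j=1}^{N-1}\big|y_j^{-\eta}(3/4)-y_j^{-\eta}(1/4)\big|<\frac12 .$$
So, on a set of positive measure, $y_j\ge y_{j+1}^{a+1}$ for all $1\le j<N$. There we have $z_j\ge y_{j+1}^a\ge z_{j+1}^a$ for $j\le k$, and $z_{k+1}\ge\Lambda^a\ge a$. Thus $z\in\Delta_a^{k+1}$, a contradiction.

Hence $y_{j+1}\le\Lambda$ at some point of $[1/4,3/4]$, for some $0\le j<N$. By monotonicity, the same bound holds on a $\xi$-interval of length $1/\Lambda$. By \eqref{tower}, $|u_j|$ varies there by a factor of at most $e$. Using this interval in the definition of $g$, we get $g(t)\ge L/(e\Lambda)$.
\end{proof}

We now state and prove the main result.

\begin{theorem}\label{main}
Let $\cS$ satisfy \eqref{H}, and let $\G$ be $\R^n$ or any Carnot group.
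\begin{itemize}
\item[(i)] Let $p>1$ and $0<\alpha p<Q$. For every definable family $(E_t)$ of compact sets there are a definable function $g$ and a constant $C$ such that
$$C^{-1}g(t)\le\Cp(E_t)\le Cg(t)\qquad\text{for all }t.$$
\item[(ii)] Let $1<p<Q$. For every definable family $(\Omega_t)$ of bounded open sets, the set
$$\{(t,y):\ y\in\partial\Omega_t\text{ is $p$-regular for }\Omega_t\}$$
is definable in $\cS$.
\end{itemize}
\end{theorem}

\begin{proof}
The function $(t,x)\mapsto\Phi_{E_t}(x)$ is definable. So (i) follows from Theorem \ref{formula} and Proposition \ref{integ}.

For (ii), apply (i) with $\alpha=1$ to the family $\overline{B(y,r)}\setminus\Omega_t$, whose parameters are $(t,y,r)$. The integrand in \eqref{W} is then comparable to a definable function of $(t,y,r)$. By Proposition \ref{integ}, its integral over $r\in(0,1)$ is comparable to a definable function $g_1(t,y)\in[0,\infty]$. The set in question is $\{(t,y):y\in\partial\Omega_t,\ g_1(t,y)=\infty\}$.
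\end{proof}

Taking $\G=\R^n$ and $p=2$, we obtain a positive answer to \eqref{Q} in all dimensions $n\ge3$ for every structure satisfying \eqref{H}. The coefficients of the operator need not be definable. Indeed, Tralli and Uguzzoni \cite{TU} proved that, for $Q>2$, condition \eqref{W} with $p=2$ also characterizes regularity for $\sum X_i(a_{ij}X_ju)=0$, whenever $(a_{ij})$ is symmetric, measurable, bounded and uniformly positive definite. This gives the following.

\begin{corollary}
Let $Q>2$, and let $\Omega\subset\G$ be a bounded open set definable in one of $\R_{\exp}$, $\R_{{\rm an},\exp}$, $\R_{\rm Pfaff}$ or $\cP(\R_{\rm an})$. For any such operator, the regular boundary points of $\Omega$ form a set definable in the same structure.
\end{corollary}

\begin{remark}\label{rest}
Let $\cS$ be an arbitrary o-minimal structure and let $Q>2$. By Theorem \ref{formula}, with $\alpha=1$ and $p=2$, a boundary point $y$ of a bounded definable open set $\Omega$ is regular for the (sub-)Laplacian if and only if
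$$\int_0^1\int_\G r^{1-Q}\,\Phi_{\overline{B(y,r)}\setminus\Omega}(x)\,dx\,dr=+\infty .$$
So \eqref{Q} has a positive answer in every exponential o-minimal structure in which the convergence of multiple integrals of nonnegative definable functions is a definable condition on the parameters. We do not know whether all o-minimal structures have this property.
\end{remark}

\end{document}
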